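# Vector invariants of the orthogonal groups and of $G_2$ over the integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the first and second fundamental theorems of invariant theory for the split orthogonal group over an arbitrary commutative ring. The new case is characteristic 2, which was left open by De Concini and Procesi in 1976. The invariants are generated by the quadratic ones and by traces of products of vectors on the spin module. The relations are divided bordered Pfaffians. We also find minimal generators for $SO_n$, answering a question of Domokos, and for $G_2$ acting on several octonions. As a consequence, in characteristic 2 the centralizer of $O_{2r}$ on tensor space is spanned by rook-Brauer diagrams, although Brauer diagrams do not suffice.

## 1. Introduction

Let $n\ge1$ and $r=\lfloor n/2\rfloor$. Let $V=V_n$ be the free $\mathbb Z$-module with basis $e_{\pm1},\dots,e_{\pm r}$, together with $e_0$ if $n$ is odd. Write $x_j,y_j,z$ for the coordinates dual to $e_j,e_{-j},e_0$, and put
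$$q=x_1y_1+\dots+x_ry_r\ (+\,z^2),\qquad b(v,w)=q(v+w)-q(v)-q(w).$$
Let $O_n$ be the isometry group scheme of $q$. Let $SO_n$ be the kernel of the Dickson invariant ($n$ even) or of the determinant ($n$ odd). The groups $O_{2r}$ and $SO_n$ are smooth over $\mathbb Z$, and $O_{2r+1}=SO_{2r+1}\times\mu_2$ [Co, Appendix C].

For a commutative ring $K$ we study the invariants in $K[V^m]$, the polynomial ring in the coordinates of vectors $v_1,\dots,v_m$. Put $q_i=q(v_i)$ and $b_{ij}=b(v_i,v_j)$, and let $A$ be the $K$-algebra they generate.

### Previous results

Weyl [W] proved that over $\mathbb C$ the $O_n$-invariants are $A$, and that for $SO_n$ one adds the determinants. This underlies Schur–Weyl duality for the Brauer algebra, and for the rook-Brauer algebra of delMas and Halverson [dMH]. De Concini and Procesi [DP] proved the fundamental theorems for the general linear and symplectic groups in all characteristics, and for the orthogonal groups in characteristic different from 2.

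In characteristic 2 Weyl's statement is false. Domokos and Frenkel [DF2] constructed indecomposable multilinear invariants of arbitrarily large degree, among them the divided Pfaffians (1) below. Generators were found for $O_2$, $SO_2$, $SO_3$ and for $m\le n$ in [DF1], and for $SO_4$ by Domokos [Do]. Domokos records the general problem as open, and asks whether the invariants of [DF2] and the quadratic ones generate for every $SO_n$ [Do, Question 7.1].

For $G_2$, generators were found by Schwarz [S] in characteristic 0, and by Zubkov and Shestakov [ZS] in odd characteristic. In characteristic 2, Lopatin and Zubkov [LZ] obtained separating invariants.

### New results

For $I=\{i_1<\dots<i_l\}\subset\{1,\dots,m\}$, let $v_I=v_{i_1}\cdots v_{i_l}$ in the Clifford algebra $\mathrm{Cl}(V)$.

If $n$ is even, then $\mathrm{Cl}(V)=\mathrm{End}(S)$, where $S=\Lambda\langle e_1,\dots,e_r\rangle=S^+\oplus S^-$ and $e_1\wedge\dots\wedge e_r\in S^+$. Write $\mathrm{tr}$ and $\mathrm{tr}^\pm$ for the traces of even elements on $S$ and $S^\pm$. For $|I|$ even put $t_I=\mathrm{tr}(v_I)$ and $t_I^\pm=\mathrm{tr}^\pm(v_I)$.

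If $n$ is odd, identify $V_n$ with $u^\perp\subset V_{n+1}$, where $u=e_{r+1}-e_{-r-1}$ and $e_0=e_{r+1}+e_{-r-1}$. Then $\kappa(v)=vu$ defines a representation of $\mathrm{Cl}(V_n)$ on the module $S^+$ of $V_{n+1}$, and $\kappa(v)\kappa(w)=vw$. Put $t_I=\mathrm{tr}\,\kappa(v_I)$ for every $I$.

In both cases, for $|I|$ even,
$$t_I=2^{\,r-|I|/2}\,\mathrm{Pf}(b_I),\tag{1}$$
where $b_I$ is the alternating matrix with entries $b_{ij}$ ($i<j$ in $I$) above the diagonal.

**Theorem 1 (first fundamental theorem).** *Let $K$ be any commutative ring. As an $A$-module:*

* *(a) $K[V^m]^{O_n}$ is spanned by $1$ and the $t_I$ with $|I|$ even and $|I|>n$.*
* *(b) For $n$ even, $K[V^m]^{SO_n}$ is spanned by $1$ and the $t_I^+$ with $|I|$ even and $|I|\ge n$.*
* *(c) For $n$ odd, $K[V^m]^{SO_n}$ is spanned by $1$ and the $t_I$ with $|I|\ge n$.*

*Suppose $K$ is $\mathbb Z$ or a field of characteristic 2, with $n\ge2$ in (a) and $n\ge3$ in (b), (c). Then these traces, the $q_i$ and the $b_{ij}$ ($i<j$) form a minimal system of algebra generators.*

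Let $\mathcal A=\mathbb Z[Q_i,B_{ij}:i<j]$ be a polynomial ring, and put $B_{ji}=B_{ij}$ and $B_{ii}=2Q_i$. Let $\mathcal B\subset\mathcal A[\frac12]$ be the ring generated by $\mathcal A$ and the generic divided Pfaffians $T_I=2^{r-|I|/2}\mathrm{Pf}(B_I)$. Thus the identities among Pfaffians of a generic alternating matrix are built into $\mathcal B$. The next theorem gives all the other relations. Write $B_{J,I}=(B_{ji})_{j\in J,\,i\in I}$.

**Theorem 2 (second fundamental theorem).** *The kernel of the surjection $K\otimes\mathcal B\to K[V^m]^{O_n}$ is generated by the elements*
$$W_{J,I}=2^{\,2r-(|I|+|J|)/2}\ \mathrm{Pf}\begin{pmatrix}0&B_{J,I}\\-B_{J,I}^{\,t}&B_I\end{pmatrix}\in\mathcal B,\qquad |J|>n,\quad |I|\equiv|J| \pmod 2 .$$

Both theorems rest on a description of the Clifford-valued covariants. Let $\mathcal C$ be the $\mathcal A$-algebra with generators $X_1,\dots,X_m$ and relations $X_i^2=Q_i$, $X_iX_j+X_jX_i=B_{ij}$. It is free over $\mathcal A$ on the ordered products $X_I$. For $w_1,\dots,w_j\in E=\bigoplus\mathbb ZX_i$ put
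$$w_1\wedge\dots\wedge w_j=\frac1{j!}\sum_{\pi}\mathrm{sgn}(\pi)\,w_{\pi1}\cdots w_{\pi j},\qquad c_j(w_1,\dots,w_j)=2^{\lfloor j/2\rfloor}\,w_1\wedge\dots\wedge w_j .$$
We show below that $c_j$ takes values in $\mathcal C$. Let $(c_j)$ be the two-sided ideal these values generate. For a tableau $\mathfrak t$ with entries in $\{1,\dots,m\}$, let $c_{\mathfrak t}$ be the product of the elements $c_j(X_{i_1},\dots,X_{i_j})$ over its columns $(i_1,\dots,i_j)$, from left to right.

**Theorem 3.** *The map $K\otimes\mathcal C\to(K[V^m]\otimes\mathrm{Cl}(V))^{O_n}$, $X_i\mapsto v_i$, is surjective with kernel $(c_{n+1})$. The $c_{\mathfrak t}$, for semistandard $\mathfrak t$ with at most $n$ rows, map to a basis.*

Over fields of characteristic other than 2, the kernel is described by the results of Drensky and Koshlukov on weak polynomial identities [DK, Ko].

Let $\mathbb O$ be the split octonions over $\mathbb Z$, with norm $q$ and trace $\mathrm{Tr}$. The group scheme $G_2=\mathrm{Aut}(\mathbb O)$ is smooth of relative dimension 14 [LPR].

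**Theorem 4.** *For any commutative ring $K$, the algebra $K[\mathbb O^m]^{G_2}$ is generated by the norms $q(v_i)$ and the traces*
$$\mathrm{Tr}\big(v_{i_1}(v_{i_2}(\cdots v_{i_l}))\big),\qquad l\ge1,\quad i_1<\dots<i_l .$$
*This system is minimal over $\mathbb Z$ and over fields of characteristic 2.*

Finally, let $n$ be even. The form $b$ identifies $\mathrm{End}_{O_n}(V^{\otimes d})$ with the multilinear invariants of $2d$ vectors. A rook-Brauer diagram is a partial matching of $2d$ points. Send it to the product of the $b_{ij}$ over its edges, multiplied by $t_I$ if its set $I$ of isolated points is nonempty. Theorem 1 and its proof give the following.

**Corollary 5.** *Over any field, $\mathrm{End}_{O_n}(V^{\otimes d})$ is spanned by the rook-Brauer diagrams with either no isolated points or more than $n$ of them. Its dimension does not depend on the field. In characteristic 2 the Brauer diagrams span it if and only if $2d\le n$.*

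The map from diagrams is only linear. We do not claim that it respects diagram multiplication.

## 2. Preliminaries

The letter $k$ always denotes an algebraically closed field, and $R=k[V^m]$.

**Lemma 6.** *Let $\Gamma$ be a flat affine group scheme over $\mathbb Z$, and $M$ a $\Gamma$-module that is free of finite rank. Let $M'\subset M^\Gamma$ be a subgroup whose image spans $(M\otimes k)^\Gamma$ for every $k$ of positive characteristic. Then $M'=M^\Gamma$, and $M'\otimes K=(M\otimes K)^\Gamma$ for every $K$.*

*Proof.* The invariants are the kernel of a map $M\to M\otimes\mathbb Z[\Gamma]$ into a torsion-free group, so they form a direct summand of $M$. Hence $M'$ spans $M^\Gamma$ modulo every prime, and $M'=M^\Gamma$. The map $M/M^\Gamma\to M\otimes\mathbb Z[\Gamma]$ is injective modulo every prime. Its cokernel is therefore torsion-free, hence flat, and the map stays injective after tensoring with $K$. ∎

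Over a $\mathbb Q$-algebra, antisymmetrization identifies a Clifford algebra with the exterior algebra as a module. Let $\tau$ be the projection to $\Lambda^0$. It kills odd elements and satisfies $\tau(FF')=\tau(F'F)$. We use Wick's formulas:

* $\tau(w_1\cdots w_{2j})=2^{-j}\,\mathrm{Pf}\big(b(w_i,w_l)\big)_{i<l}$.
* $\tau\big((w_1\wedge\dots\wedge w_h)\,w_{h+1}\cdots w_{2j}\big)$ is the same expression with the upper left $h\times h$ block replaced by zero.
* $\bigwedge_{j\in J}w_j=\sum_{J'\subset J}\pm\,\tau(w_{J\setminus J'})\,w_{J'}$.

The first follows by moving $w_1$ around the trace, which gives the row expansion of the Pfaffian. The same argument proves (1).

For even $n$, let $\sigma\in O_n$ exchange $e_r$ and $e_{-r}$. It exchanges $t_I^+$ and $t_I^-$. By Weyl's theorem, $t_I^+-t_I^-$ vanishes for $|I|<n$ and is a multiple of the determinant for $|I|=n$. The multiple is $\pm1$, since $e_1e_{-1}\cdots e_re_{-r}$ is an idempotent of rank one. Together with (1), this gives:

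* For $n$ even, $t_I\in A$ if $|I|\le n$, and $t_I^+\in A$ if $|I|<n$. If $|I|=n$, then $2t_I^+=t_I\pm\det$.
* For $n$ odd, $t_I\in A$ if $|I|<n$, and $t_I=\pm\det$ if $|I|=n$. For odd $|I|$ this follows by applying the even case to $v_Iu$.

Every word in the $v_i$ is an $A$-combination of the $v_I$ of the same parity. Also $\mathrm{tr}^-(vF)=\mathrm{tr}^+(Fv)$ for odd $F$, so every $t_I$ is an $A$-combination of the $t_J^+$.

## 3. Proof of Theorem 3

Write $w=(w_1,\dots,w_j)$. For $j$ odd,
$$c_{j+1}(w_0,w)=w_0c_j(w)-c_j(w)w_0.$$
For $j$ even,
$$2c_{j+1}(w_0,w)=w_0c_j(w)+c_j(w)w_0,\qquad (j+1)\,c_{j+1}(w_0,w)=\sum_{i=0}^j(-1)^iw_i\,c_j(w_0,\dots,\widehat{w_i},\dots,w_j),$$
and $2$ and $j+1$ are coprime. By induction $c_j$ takes values in $\mathcal C$, and $(c_{j+1})\subset(c_j)$.

Put $N=(R\otimes\mathrm{Cl}(V))^{O_n}$. Linear substitutions of the vectors make $N$ a polynomial $GL_m$-module. A highest weight vector of weight $\lambda$ is a covariant of multidegree $\lambda$ that is unchanged when a multiple of $v_i$ is added to $v_j$, for $i<j$. Consider the $n$-tuple
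$$\mathbf p=(p_1,\dots,p_n)=(e_1+e_{-1},\ e_1,\ \dots,\ e_r+e_{-r},\ e_r,\ (e_0)).$$

**Lemma 7.** *The highest weight vectors of weight $\lambda$ in $N$ form a space of dimension at most one. The space is zero if $\lambda$ has more than $n$ parts.*

*Proof.* Let $F$ be such a vector. Generic $v_1,\dots,v_n$ span $V$, so every later vector can be replaced by $0$ without changing $F$. This proves the second assertion. For the first, regard $F$ as a function of $n$ vectors.

Apply Gram–Schmidt to a generic $n$-tuple, two vectors at a time. After a triangular substitution, the consecutive pairs span mutually orthogonal nondegenerate planes. If $n$ is odd, the last vector is orthogonal to them and has norm 1. A further triangular substitution in each plane gives $q(v_{2j-1})=b(v_{2j-1},v_{2j})=1$ and $q(v_{2j})=0$. The tuple is now an isometric image of $\mathbf p$. So $F$ is determined by $F(\mathbf p)$.

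The subgroup scheme $\mu_2^{\lceil n/2\rceil}\subset O_n$ that scales the planes $\langle e_j,e_{-j}\rangle$ and the line $\langle e_0\rangle$ rescales the entries of $\mathbf p$. Hence $F(\mathbf p)$ lies in one weight space of this group scheme, determined by $\lambda$. Each such weight space has a basis of $2^r$ products $\alpha_1\cdots\alpha_r\,(e_0^\epsilon)$. Here $\alpha_j$ runs over $\{e_j,e_{-j}\}$ or over $\{e_je_{-j},e_{-j}e_j\}$, according to the weight.

The $r$ exchanges $e_j\leftrightarrow e_{-j}$ generate a group that permutes this basis simply transitively. Each exchange acts on $\mathbf p$ by a triangular substitution, so it multiplies $F(\mathbf p)$ by a scalar determined by $\lambda$. Thus $F(\mathbf p)$ lies on a line determined by $\lambda$. ∎

For $j\le n$ we have $c_j(p_1,\dots,p_j)=[p_1,p_2][p_3,p_4]\cdots$, with a last factor $p_j$ if $j$ is odd. Every factor has square 1. Let $\lambda$ have at most $\min(m,n)$ parts, and let $\lambda'$ be its conjugate. Multiplying the $c_{\lambda'_i}$ gives a $GL_m$-map
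$$\varphi_\lambda:\Lambda^{\lambda'_1}E_k\otimes\Lambda^{\lambda'_2}E_k\otimes\cdots\longrightarrow N .$$
It is nonzero on the highest weight vector, whose image takes an invertible value at $\mathbf p$.

Fix a degree, and order its partitions linearly, refining dominance. Let $N_{\le\lambda}$ and $N_{<\lambda}$ be the largest submodules whose dominant weights are $\le\lambda$ and $<\lambda$, respectively. The $\lambda$-weight space of $N_{\le\lambda}$ consists of highest weight vectors. If $\lambda$ has more than $n$ parts, this space is zero and $N_{\le\lambda}=N_{<\lambda}$.

Otherwise it is a line, contained in the image of $\varphi_\lambda$. Frobenius reciprocity gives a map from $N_{\le\lambda}$ to the Schur module $\nabla(\lambda)$ that is bijective on $\lambda$-weight spaces. Its kernel is $N_{<\lambda}$, because every nonzero submodule of $\nabla(\lambda)$ contains the weight $\lambda$. Its composite with $\varphi_\lambda$ is a nonzero multiple of the canonical surjection, which maps the semistandard tableaux to a basis [ABW]. Hence the $c_{\mathfrak t}$ with at most $n$ rows map to a basis of $N$. By Lemma 6 the same holds over every $K$.

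For $n\ge2m$ the map from $\mathcal C$ is injective, since every quadratic form on $\mathbb C^m$ embeds isometrically in $V_{2m}\otimes\mathbb C$. So the $c_{\mathfrak t}$, over all semistandard $\mathfrak t$, are a basis of $\mathcal C$. For any $n$, those with more than $n$ rows lie in $(c_{n+1})$, and this ideal maps to zero. This proves Theorem 3. ∎

**Corollary 8.** *For $n$ even, every $SO_n$-equivariant polynomial map $F:V^m\to\mathrm{End}(S^\pm)$ over $k$ is given by an even element of $k\otimes\mathcal C$.*

*Proof.* The even Clifford algebra is $\mathrm{End}(S^+)\times\mathrm{End}(S^-)$, and $\sigma$ exchanges the factors. Apply Theorem 3 to $F+\sigma F$. ∎

## 4. A triangular basis

Let $G=\mathrm{Spin}_n$ over $k$, or the trivial group if $n=1$. Let $U$ be its standard maximal unipotent subgroup. The vectors $e_{\pm j}$ have weights $\pm\varepsilon_j$, so $y_j$ has weight $\varepsilon_j$ and $x_j$ has weight $-\varepsilon_j$.

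For even $n$, a weight is dominant if $\lambda_1\ge\dots\ge\lambda_{r-1}\ge|\lambda_r|$. The element $\sigma$ negates $\lambda_r$ and preserves the dominance order. The modules $S^\pm$ are minuscule, hence tilting, with highest weights $\omega_\pm=(\frac12,\dots,\frac12,\pm\frac12)$.

Write $\Delta(\lambda),\nabla(\lambda),T(\lambda)$ for the Weyl, induced and indecomposable tilting modules of $G$. Call a module *good* if it has a filtration by modules $\nabla(\lambda)$. We use these standard facts [J, II.4 and II.E].

* **(F1)** Tensor products of good modules are good (Donkin, Mathieu). Hence tensor products of tilting modules are tilting.
* **(F2)** Higher Ext groups from a $\Delta$-filtered module to a good module vanish. So $M\mapsto M^U_\lambda=\mathrm{Hom}_G(\Delta(\lambda),M)$ preserves surjections with good kernel. For good $M$, $\dim M^U_\lambda$ is the multiplicity of the Weyl character $\chi(\lambda)$ in $\mathrm{ch}\,M$.
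* **(F3)** $\Delta(\lambda)\subset T(\lambda)$ with $\Delta$-filtered quotient. A tilting module with highest weight $\lambda$ has $T(\lambda)$ as a summand.
* **(F4)** If $\lambda$ is a maximal weight of $M$ of multiplicity one, there is a map $M\to\nabla(\lambda)$, unique up to a scalar, that is nonzero in weight $\lambda$. If $M$ is good, this map is surjective with good kernel.

Let $P_a$ be the degree $a$ part of $k[V]$. For $n\ge3$ the smooth projective quadric $q=0$ is a flag variety of $G$, so
$$P_a/qP_{a-2}=\nabla(a\varepsilon_1).\tag{2}$$
Thus $P_a$ and $R$ are good. For $n\le2$ every module is good.

The *path* of a monomial in $R$ is the sequence $(\lambda^1,\dots,\lambda^m)$, where $\lambda^i$ is the weight of its factor involving $v_1,\dots,v_i$. Paths grade $R$. Order them by componentwise dominance. If $f$ has a nonzero component whose path exceeds the paths of all its other components, call that component the *leading part* of $f$.

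For dominant $\lambda,\nu$, taking the coefficient of the highest weight vector of $\nabla(\lambda)$ gives a map
$$(\nabla(\lambda)\otimes P_a)^U_\nu\longrightarrow P_a .$$
It is injective. Indeed, a nonzero element of the source defines a $U$-map $P_a^*\to\nabla(\lambda)$, whose image must contain the unique $U$-fixed line. Denote the image of this injection by $L_a(\lambda,\nu)$. Its elements have weight $\nu-\lambda$.

The following construction adapts the light ladder bases of [E] and the tilting bases of [AST].

**Proposition 9.** *Let $0=\lambda^0,\lambda^1,\dots,\lambda^m$ be dominant, and let $0\ne\psi_i\in L_{a_i}(\lambda^{i-1},\lambda^i)$. There is an element $f\in R^U_{\lambda^m}$ of multidegree $(a_1,\dots,a_m)$ with the following properties.*

* *(a) Its leading part is $\psi_1(v_1)\cdots\psi_m(v_m)$.*
* *(b) Fix $\lambda^m$ and the $a_i$. As the other $\lambda^i$ vary and the $\psi_i$ run through bases, the elements $f$ form a basis of $R^U_{\lambda^m}$ in this multidegree.*
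* *(c) If $n$ is even, $\lambda^m=0$ and $\lambda^i_r\ne0$ for some $i$, then $f=\mathrm{tr}^\pm(F)$ for an even $F\in k\otimes\mathcal C$. The sign is that of $\lambda_r^i$.*

*Proof.* By (F2) and (F4), $\psi_i$ comes from a map $\Delta(\lambda^i)\to T(\lambda^{i-1})\otimes P_{a_i}$. By (F2) and (F3), this map extends to $T(\lambda^i)$. Compose the extensions:
$$T(\lambda^m)\to T(\lambda^{m-1})\otimes P_{a_m}\to\cdots\to P_{a_1}\otimes\dots\otimes P_{a_m}\subset R .$$
Let $f$ be the image of the highest weight vector. The $i$th entry of any path occurring in $f$ is a weight of $T(\lambda^i)$, so it is $\le\lambda^i$. The component with equality for all $i$ is $\prod\psi_i(v_i)$. This proves (a).

The elements in (b) are independent by (a). By (F2), their number is the multiplicity of $\chi(\lambda^m)$ in $\prod\mathrm{ch}\,P_{a_i}$, which is the required dimension.

For (c), note that $\lambda^i$ has integer coordinates and $\pm\lambda^i_r>0$. So $\lambda^i-\omega_\pm$ is dominant, and $T(\lambda^i)$ is a summand of $S^\pm\otimes T'$, where $T'=T(\lambda^i-\omega_\pm)$. Cut the composite at $T(\lambda^i)$. This writes $f$ as the pairing of a covariant with values in $S^\pm\otimes T'$ and a covariant with values in the dual module. Contracting only the factor $T'$ gives a covariant with values in $\mathrm{End}(S^\pm)$ whose trace is $f$. Apply Corollary 8. ∎

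We also need a standard form of the transfer principle, going back to Donkin and Grosshans.

**Lemma 10.** *Let $Y$ be a $G$-module with $k[Y]$ good, and $X\subset Y$ the zero scheme of a regular sequence of invariants. Let $X\to Z$ be an equivariant map to a variety on which $G$ acts transitively. Let $H$ be the stabilizer scheme of a point of $Z$, and $X_0$ the fibre over that point. Then restriction $k[Y]^G\to k[X_0]^H$ is surjective.*

*Proof.* We have $H^{>0}(G,k[Y])=0$. By the long exact sequence, dividing by an invariant nonzerodivisor preserves this vanishing and is surjective on invariants. So $k[Y]^G\to k[X]^G$ is onto. Finally $X=G\times^HX_0$, so $k[X]^G=k[X_0]^H$. ∎

## 5. Proof of Theorem 1

By Lemma 6 we may work over $k$. In odd characteristic the theorem follows from [DP], since the modules in (b) and (c) contain the determinants by Section 2. Assume that $k$ has characteristic 2.

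### The group $O_n$ for even $n$

Let $R^0$ be the span of the monomials whose path is fixed by $\sigma$, and $\pi:R\to R^0$ the projection. These are the monomials in which $x_r(v_i)$ and $y_r(v_i)$ have equal exponents for every $i$. Thus $R^0$ is the polynomial ring
$$R^0=k[V_{n-2}^m][q_1,\dots,q_m].$$
Restriction to the hyperplane $V_{n-1}=\{x_r=y_r\}$ is injective on $R^0$.

Let $f\in R^{O_n}$ be multihomogeneous. Its monomials outside $R^0$ come in $\sigma$-pairs, and each pair cancels on $V_{n-1}^m$. So $f$ and $\pi f$ have the same restriction.

*Step 1: we may assume $\pi f=0$.* The radical of $b$ on $V_{n-1}$ is spanned by $e_0=e_r+e_{-r}$, and $V_{n-1}/ke_0$ is the symplectic space $V_{n-2}$. For $w\in V_{n-1}$ with $q(w)\ne0$, the reflection $v\mapsto v+q(w)^{-1}b(v,w)w$ preserves $V_{n-1}$ and induces a transvection of $V_{n-2}$. Every transvection arises in this way, because $q(w+ce_0)=q(w)+c^2$.

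Hence the coefficients of $\pi f$, as a polynomial in the $q_i$, are $\mathrm{Sp}(V_{n-2})$-invariant. By the first fundamental theorem for the symplectic group [DP], they are polynomials in the symplectic products. On $V_{n-1}^m$ these products equal the $b_{ij}$. After subtracting an element of $A$, we may therefore assume that $f$ vanishes on $V_{n-1}^m$, that is, $\pi f=0$.

*Step 2: if $f\in R^{O_n}$ and $\pi f=0$, then $f=\mathrm{tr}(F)$ for an even $F\in k\otimes\mathcal C$.* Only finitely many paths occur in the multidegree of $f$. We induct on the size of the order ideal generated by the paths of $f$.

Let $\boldsymbol\lambda$ be a maximal path of $f$. Then $\sigma\boldsymbol\lambda$ is a different maximal path. Expand $f$ in the basis of Proposition 9. By triangularity, the maximal paths of $f$ are the maximal leading paths of the basis elements that occur. Let $g$ be the sum of the terms with leading path $\boldsymbol\lambda$. Its leading part is the $\boldsymbol\lambda$-component of $f$.

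By Proposition 9(c), $g=\mathrm{tr}^\pm(F)$, so $g+\sigma g=\mathrm{tr}(F)$. The invariant $f-g-\sigma g$ has a strictly smaller order ideal. It is killed by $\pi$, since $\pi(g+\sigma g)=2\pi g=0$. This completes the induction and proves (a) for even $n$.

### The group $SO_n$ for even $n$

Let $f\in R^{SO_n}$. Step 2 applies to $f+\sigma f$, so
$$f+\sigma f=\mathrm{tr}(F)=\mathrm{tr}^+(F)+\sigma\,\mathrm{tr}^+(F).$$
Thus $f-\mathrm{tr}^+(F)$ is $\sigma$-invariant, and (b) follows from (a).

### Odd $n$

Apply Lemma 10 to $\mathrm{Spin}_{n+1}$ and
$$X=\{(v_1,\dots,v_m,v)\in V_{n+1}^{m+1}:\ q(v)=-1,\ b(v,v_1)=\dots=b(v,v_m)=0\}.$$
The equations form a regular sequence, since they successively cut out vector bundles over the smooth irreducible quadric $Z=\{q=-1\}$. The group $SO_{n+1}$ is transitive on $Z$ by Witt's theorem, as the point $u$ is fixed by the reflection in $e_0$.

The fibre over $u$ is $V_n^m$. The stabilizer of $u$ has determinant 1 on $V_{n+1}$ and acts trivially on $V_{n+1}/V_n$. So it acts on $V_n$ through $SO_n$. Therefore every $SO_n$-invariant is obtained from an $SO_{n+1}$-invariant of $m+1$ vectors by setting $v_{m+1}=u$ and restricting the other vectors to $V_n$. The traces in (b) restrict to the $t_I$, which proves (c). Taking the part of even degree proves (a) for odd $n$.

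### Minimality

It suffices to treat characteristic 2. The listed generators have distinct multidegrees, and the quadratic ones are clearly needed. By [DF2, Theorems 4, 6 and 7], an indecomposable invariant exists in the multidegree of each listed trace. So no generator can be omitted. ∎

In each of these multidegrees the space of indecomposables is therefore one-dimensional. The invariants of [DF2] can thus replace the traces, and the answer to Domokos's question is yes.

## 6. Proof of Theorem 2

Embed $V_{n-1}$ in $V_n$ as $\{z=0\}$ for odd $n$, and as $\{x_r=y_r\}$ for even $n$. Let $\mathcal K_n\subset\mathbb Z[V_n^m]^{O_n}$ be the ideal of invariants that vanish on $V_{n-1}^m$.

Let $\mathcal D_n$ be $(1-\sigma)\,\mathbb Z[V^m]^{SO_n}$ for even $n$, and the odd-degree part of $\mathbb Z[V^m]^{SO_n}$ for odd $n$. Its elements change sign under reflections, so they vanish on $V_{n-1}^m$. Write $\mathcal D_n^2$ for the additive span of products of two of them.

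**Proposition 11.** $\mathcal K_n=\mathcal D_n^2$ *for all $n\ge1$.*

We construct many independent elements of $\mathcal D_n^2$ for every $n$, and show by counting that there is no room for more. The construction uses the decomposition of a partition into columns, as in standard monomial theory, and the tail exchange of Lindström, Gessel and Viennot. Fix a multidegree $a\ne0$.

### 6.1. The count

A *column* is a function $\gamma:\{0,\frac12,1,\dots,m\}\to\mathbb Z$ such that, for $i=1,\dots,m$, the pair
$$\big(\gamma(i-\tfrac12)-\gamma(i-1),\ \ \gamma(i-\tfrac12)-\gamma(i)\big)$$
is $(0,0)$, $(1,0)$, $(0,1)$ or $(1,1)$. The $i$th step is then called *flat*, *up*, *down* or a *loop*, and has degree $0,1,1$ or $2$. A flat step or a loop is *at height* $\gamma(i)$.

A *family* is a sequence of columns $\gamma_1\ge\gamma_2\ge\dots\ge0$, almost all zero, which vanish at $0$ and $m$, and whose $i$th steps have total degree $a_i$.

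Read the $\gamma_c(t)$ as the column lengths of a partition. A family is then a sequence of partitions from $\emptyset$ to $\emptyset$ that alternately adds and removes horizontal strips. By the skew Cauchy identity [M, I.5, Example 26], the generating function of families by multidegree is $\prod_{i\le j}(1-s_is_j)^{-1}$. So the number of families is $\mathrm{rank}\,\mathcal A_a$.

Let $\gamma_1^*$ be the column that starts at height $n$ and has the steps of $\gamma_1$ with up and down interchanged. Let $\mathcal F_n$ be the set of families with $\gamma_1^*\ge\gamma_2$ which, if $n=2r$, also satisfy:

$(\ast)$ in each step, the columns of height $r$ at both ends are all flat or all loops.

Replacing $n$ by $n-1$ lowers $\gamma_1^*$ by 1. A family in $\mathcal F_{2r-1}$ has $\gamma_2<r$ at integer times, so it satisfies $(\ast)$. Hence $\emptyset=\mathcal F_0\subset\mathcal F_1\subset\cdots$, and every family lies in some $\mathcal F_n$.

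**Claim.** *For every $k$, the image of $\mathcal D_n^2$ in $R_a$ spans a space of dimension at least $|\mathcal F_n|-|\mathcal F_{n-1}|$.*

This implies the proposition. Indeed, Weyl's theorem gives
$$\sum_n\mathrm{rank}\,(\mathcal K_n)_a=\mathrm{rank}\,\mathcal A_a=\sum_n\big(|\mathcal F_n|-|\mathcal F_{n-1}|\big).$$
Since $\mathcal D_n^2\subset\mathcal K_n$, the dimension in the Claim must equal $\mathrm{rank}\,(\mathcal K_n)_a$ for every $n$. So $\mathcal D_n^2$ spans $\mathcal K_n$ modulo every prime.

Say that columns $\alpha\ge\beta$ *meet* at an integer time if they agree there. Say that they *meet* at time $i-\frac12$ if their $i$th steps are flat at some height $h$ and a loop at height $h-1$, respectively. Any other agreement at a half-integer time forces agreement at an adjacent integer time. Thus $\alpha-1\ge\beta$ if and only if $\alpha$ and $\beta$ never meet.

### 6.2. Invariants attached to columns

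A *decorated column* is a column from height 0 to height 0, with heights in $[0,r]$ at integer times, and with the following additions.

* For odd $n$ we also allow *cross* steps at height $r$. They have degree 1.
* For even $n$, each integer time at height $r$ carries a sign. Flat steps at height $r$ keep the sign, and loops at height $r$ reverse it.

Height $h$ corresponds to the weight $\varepsilon_1+\dots+\varepsilon_h$, with $\varepsilon_r$ negated when the sign is $-$. The *monomial* of a decorated column is the product of the factors below, the $i$th being evaluated at $v_i$. The table shows the sign $+$. For the sign $-$, apply $\sigma$.

| Step | Factor | Operator |
|---|---|---|
| flat | $1$ | identity |
| up to height $h$ | $y_h$ | contraction $\iota_v:\Lambda^hV\to\Lambda^{h-1}V$ |
| down from height $h$ | $x_h$ | $v\wedge:\Lambda^{h-1}V\to\Lambda^hV$ |
| loop at height $h<r$ | $x_{h+1}y_{h+1}$ | $q(v)-v\wedge\iota_v$ on $\Lambda^hV$ |
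| cross ($n$ odd) | $z$ | $\kappa(v)\otimes1$ on the tensor square of the spin module |
| loop at height $r$ ($n$ odd) | $z^2$ | $\kappa(v)\otimes\kappa(v)$ |
| loop at height $r$ from $+$ to $-$ ($n$ even) | $x_r^2$ | $v\otimes v:S^-\otimes S^-\to S^+\otimes S^+$ |

Consider a step of degree $d$ from weight $\lambda$ to weight $\nu$. Its operator maps a module with maximal weight $\nu$ to one with maximal weight $\lambda$, both of multiplicity one. By (F4), the matrix coefficient between these weight vectors lies in $L_d(\lambda,\nu)$. Up to sign, this coefficient is the listed factor, except in the fourth row, where it is $\sum_{j>h}x_jy_j\ (+z^2)$.

For a monomial $M$, let $\delta(M)$ list the numbers $\deg_{x_j(v_i)}M+\deg_{y_j(v_i)}M$, ordered by $i$ and then by $j$. Write $M'\prec M$ if $M'$ has a smaller path, or the same path and lexicographically smaller $\delta$. This partial order is compatible with multiplication and with $\sigma$.

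By Proposition 9(a), *every decorated column has an $SO_n$-invariant equal to its monomial plus $\prec$-smaller terms.* By Theorem 1, these invariants are $k$-combinations of reductions of integral invariants.

The *fold* of a family in $\mathcal F_n$ is $(\hat\gamma_1,\gamma_2,\gamma_3,\dots)$, where $\hat\gamma_1=\min(\gamma_1,\gamma_1^*)\ge\gamma_2$. For odd $n$, the steps of $\gamma_1$ between $r$ and $r+1$ become cross steps, and the fold determines the family. For even $n$, a *signing* of the fold is a choice of signs for $\hat\gamma_1$. We copy these signs to the other columns, which is consistent by $(\ast)$.

The monomial of a fold, signed if $n$ is even, is the product of the monomials of its columns. It determines the fold and the signs. Indeed, its path gives all heights and signs at integer times. The factors left after removing up and down steps then give the cross steps and the number of loops at each height. The ordering of the columns tells which columns loop.

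We use two further observations.

* The column $\gamma_1^*$ meets $\gamma_2$ exactly where $\hat\gamma_1$ meets $\gamma_2$ and $\hat\gamma_1=\gamma_1^*$.
* Exchanging the tails of $\hat\gamma_1$ and $\gamma_2$ at a meeting gives two decorated columns with the same product of monomials. At a half-integer meeting, it replaces a flat step and a loop by a down step and an up step.

### 6.3. The Claim for odd $n$

A decorated column has odd total degree exactly when it has an odd number of cross steps. All columns of a fold have even degree. Take a family in $\mathcal F_n\setminus\mathcal F_{n-1}$.

Suppose $\gamma_1^*$ meets $\gamma_2$. At that time $\gamma_1>r$, so $\hat\gamma_1$ has made an odd number of cross steps. Exchanging tails there produces two columns of odd degree.

Otherwise $(\ast)$ fails. In some step one column loops at height $r$ and another is flat at height $r$. Replace both steps by cross steps. This also produces two columns of odd degree, and preserves the total monomial.

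In either case the product of the column invariants lies in the span of $\mathcal D_n^2$, and its leading monomial is that of the fold. These monomials are distinct, which proves the Claim.

### 6.4. The Claim for even $n$

For a monomial $M$ with dominant path $(\lambda^i)$, define its *size* to be
$$\Big(\sum_i\|\lambda^i\|^2,\ \ \sum_i\lambda_r^{i-1}\lambda_r^i,\ \ \delta(M)\Big),$$
ordered lexicographically. Size is $\sigma$-invariant. If $M'\prec M$ and both have dominant paths, then $M'$ has smaller size, since a smaller dominant weight has smaller norm. The *top* of a polynomial is the sum of its terms of largest size among those with dominant path. Polynomials with independent tops are independent.

Fix a fold. A *visit* is a maximal interval, with integer endpoints, at whose integer times $\hat\gamma_1$ equals $r$. Let $\ell$ be the number of visits. If $\ell=0$, the only family with this fold lies in $\mathcal F_{n-1}$. So let $\ell\ge1$.

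There are $2^{\ell-1}$ families with this fold, since in each gap between consecutive visits $\hat\gamma_1$ may equal either $\gamma_1$ or $\gamma_1^*$. There are $2^\ell$ signings $\eta$, with one free sign per visit. Their monomials $M_\eta$ all have the same size, and $\sigma M_\eta=M_{-\eta}$. Put $[\eta]=M_\eta+M_{-\eta}$. This gives $2^{\ell-1}$ independent polynomials.

Take the columns of a signed fold, possibly after a tail exchange. Let $f'$ be the invariant of the first column and $f''$ the product of the invariants of the others. Their leading monomials satisfy $M'M''=M_\eta$. The element
$$D=(f'-\sigma f')(f''-\sigma f'')=(1+\sigma)\big(f'f''-(\sigma f')f''\big)$$
lies in the span of $\mathcal D_n^2$.

*Case 1: $\hat\gamma_1$ meets $\gamma_2$ during a visit.* Then none of the $2^{\ell-1}$ families lies in $\mathcal F_{n-1}$.

If there is such a meeting at an integer time, make no exchange. Passing from $M_\eta$ to $(\sigma M')M''$ increases no $|\lambda_r^i|$, and decreases it at the meeting. So the first entry of the size drops.

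Otherwise $\gamma_2<r$ at all integer times, and there is a meeting at a time $i-\frac12$ within a visit. Exchange tails there. Passing to $(\sigma M')M''$ now negates $\lambda_r^j$ for $j<i$. The first entry of the size is unchanged, and the second drops by 2.

In both situations $D$ has top $[\eta]$. We obtain $2^{\ell-1}$ independent tops.

*Case 2: there is no meeting during a visit.* The meeting times divide the visits into $\ell'\ge1$ nonempty groups. A family with this fold lies in $\mathcal F_{n-1}$ exactly when $\hat\gamma_1=\gamma_1$ in each of the $\ell'-1$ gaps between groups. So $2^{\ell-1}-2^{\ell-\ell'}$ of the families lie outside $\mathcal F_{n-1}$.

Exchange tails at a meeting between two groups. Then $(\sigma M')M''=M_{\eta'}$, where $\eta'$ is $\eta$ with all signs before the meeting reversed. So $D$ has top $[\eta]-[\eta']$. These reversals divide the $2^{\ell-1}$ polynomials $[\eta]$ into $2^{\ell-\ell'}$ classes. The differences therefore span a space of dimension $2^{\ell-1}-2^{\ell-\ell'}$.

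Different folds involve different monomials. Summing over folds proves the Claim, and with it Proposition 11. ∎

### 6.5. The relations

We first show that
$$\mathcal K_n\ \text{ is contained in the image of }\ 2^r\tau\big((c_n)\big)\qquad(n\ge2).\tag{3}$$

The volume element $\zeta=c_n(\mathbf p)\in\mathrm{Cl}(V)$ transforms by the determinant, and $\zeta^2=1$. For even $n$ it acts on $S^+$ and $S^-$ by opposite signs. For odd $n$ we have $\kappa(\zeta)=\pm1$. So by Theorem 1, every $d'\in\mathcal D_n$ has the form $2^r\tau(\zeta F')$ with $F'$ in the image of $\mathcal C$.

For $d\in\mathcal D_n$, the covariant $d\zeta$ is $O_n$-equivariant and vanishes on $V_{n-1}^m$. By Theorem 3 for $n$ and for $n-1$, it is the image of an element of $(c_n)$. Since $dd'=2^r\tau(d\zeta F')$, Proposition 11 gives (3).

Now fix $n$, and put $\mathcal L=\mathcal A+2^r\tau(\mathcal C)=\mathcal A+\sum_I\mathcal A\,T_I$. By Wick's formulas,
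$$W_{J,I}=2^{2r}\,\tau\Big(\big(\textstyle\bigwedge_{j\in J}X_j\big)X_I\Big)=\sum_{J'\subset J}\pm\,T_{J\setminus J'}\cdot2^r\tau(X_{J'}X_I),\tag{4}$$
where $T$ of a set of odd size is zero. So $W_{J,I}$ lies in $\mathcal B$, and it vanishes on $V_n^m$ when $|J|>n$. Let $\mathcal W$ be the ideal these elements generate.

If $|J|\le n$, then $T_J\in\mathcal A$. If $|J|>n$, then (4) expresses $T_JT_I$ modulo $\mathcal W$ through the sets $T_{J''}\mathcal L$ with $|J''|<|J|$. By induction on $|J|$ we get $T_J\mathcal L\subset\mathcal L+\mathcal W$. Hence $\mathcal B=\mathcal L+\mathcal W$.

Since $\tau$ is a trace, $2^r\tau((c_{n+1}))$ is spanned over $\mathcal A$ by the elements $2^r\tau\big(c_{n+1}((X_j)_{j\in J})X_I\big)$ with $|J|=n+1$. The nonzero ones equal $W_{J,I}$ or $2W_{J,I}$. It remains to show that every $f\in\mathcal L$ that vanishes on $V_n^m$ lies in $2^r\tau((c_{n+1}))$.

Suppose $f\in\mathcal L$ vanishes on $V_{n'-1}^m$ for some $n'>n$, and put $r'=\lfloor n'/2\rfloor$. Then $2^{r'-r}f$ is integral on $V_{n'}^m$, and defines an element of $\mathcal K_{n'}$. By (3) there is $F\in(c_{n'})\subset(c_{n+1})$ such that $f-2^r\tau(F)$ vanishes on $V_{n'}^m$. This difference is again in $\mathcal L$.

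Repeat for $n'=n+1,n+2,\dots$. Once $n'\ge2m$, the remaining element is zero. This proves Theorem 2 over $\mathbb Z$. The general case follows by tensoring with $K$. ∎

## 7. Proof of Theorem 4

By Lemma 6 we may work over $k$. Identify $(\mathbb O,q)$ with $V=V_8$, and let $G=\mathrm{Spin}_8$. The rule $v\cdot(s,s')=(\bar vs',vs)$ makes $\mathbb O\oplus\mathbb O$ the spin module. After changing the identification by $\sigma$ if necessary, the first summand is $S^+$.

The group $G$ is generated by products of two vectors of norm 1. So it preserves $q$ on $V$, $S^+$ and $S^-$, and octonion multiplication $V\times S^+\to S^-$ is equivariant. Put $\theta=2\omega_+=(1,1,1,1)$.

**Step 1: reduction to multilinear elements.** By (2) and (F4), multiplication $(V^*)^{\otimes a}\to\nabla(a\varepsilon_1)$ is surjective with good kernel. The same then holds for the map $\bigoplus_j(V^*)^{\otimes(a-2j)}\to P_a$ that multiplies the $j$th summand by $q^j$, and for tensor products of these maps.

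By (F2), each $R^U_\mu$ is therefore spanned over $k[q_1,\dots,q_m]$ by restitutions of multilinear $U$-invariants of weight $\mu$. Here restitution means substituting the $v_i$, with repetitions, for the arguments.

**Step 2: for $j\ge1$, the space $R^U_{j\theta}$ is spanned by products of $j$ elements of $R^U_\theta$.** By Step 1 it suffices to treat multilinear elements. Since $V$ is minuscule, Proposition 9 gives one basis element for each walk from $0$ to $j\theta$ through dominant weights with steps $\pm\varepsilon_i$. The leading path of that element is the walk.

For a dominant $\lambda\in\mathbb Z^4$ and $c\ge1$, let $\lambda[c]$ have $i$th coordinate $\mathrm{sgn}\,\lambda_i$ if $|\lambda_i|\ge c$, and $0$ otherwise. Each $\lambda[c]$ is dominant, and $\lambda=\sum_c\lambda[c]$. A step of a walk changes exactly one $\lambda[c]$, and changes it by that same step.

So the walk is a shuffle of $j$ dominant walks from $0$ to $\theta$ and some dominant walks from $0$ to $0$. Multiply the basis elements of these walks, each taken in its own set of variables. The product has the given walk as its leading path. These products are independent, so they form a basis. Absorbing the factors of weight 0 proves the assertion.

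**Step 3: invariants of $m$ vectors and one spinor.** Let $s$ denote a point of $S^+$. By triality and (2), $k[S^+]$ is good and $k[S^+]/(q(s))=\bigoplus_j\nabla(j\omega_+)$. Also $\nabla(j\omega_+)^*=\Delta(j\omega_+)$. So evaluation at a highest weight vector of $S^+$ gives a ring isomorphism
$$k[V^m\times S^+]^G/(q(s))=\bigoplus_j\big(R\otimes\nabla(j\omega_+)\big)^G\ \cong\ \bigoplus_jR^U_{j\omega_+}.$$
Only even $j$ contribute, because the weights of $R$ have integer coordinates. By Step 2, this ring is generated by its parts with $j=0$ and $j=2$.

The map $(S^+)^*\otimes(S^+)^*\to\nabla(\theta)$ is surjective with good kernel. Hence every element of the part $j=2$ is represented by a function $b(s,F\cdot s)$, where $F$ is a covariant with values in $\mathrm{End}(S^+)$. By Corollary 8, such a function is an $A$-combination of the functions
$$h_I=b(s,\,v_I\cdot s),\qquad |I|\text{ even}.$$
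Thus $k[V^m\times S^+]^G$ is generated by $R^G$, $q(s)$ and the $h_I$.

Now restrict to $q(s)=1$. The composition law gives
$$b(s,\bar v(ws))=b(vs,ws)=b(v,w).$$
In particular $b_{ij}=h_{\{i,j\}}$. Any nonconstant multilinear $G$-invariant can be written $b(v_1,w)$, where $w$ is a $V$-valued covariant. So it equals $b(s,F\cdot s)$ for the covariant $F=v_1w$. Its restitutions have the same form, and so are $A$-combinations of the $h_I$. By Step 1 with $\mu=0$, *the restrictions to $q(s)=1$ of the invariants on $V^m\times S^+$ are generated by the $q_i$ and the $h_I$.*

**Step 4: passing to $G_2$.** Let $Z=\{(w,s)\in V\times S^+:q(w)=q(s)=1\}$. It is irreducible of dimension 14. The stabilizer of $(w,s)$ acts faithfully on $S^-$ and preserves the product $x\circ y=(x\bar s)(\bar wy)$. This is an octonion product with unit $ws$, so the stabilizer has dimension at most 14. Since $\dim G=28$, every orbit in $Z$ is open, and $G$ is transitive on $Z$.

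The stabilizer scheme of $(1,1)$ acts in the same way on $V$, $S^+$ and $S^-$. So it acts by automorphisms of $\mathbb O$. By Lemma 10, every $G_2$-invariant on $\mathbb O^m$ is obtained from a $G$-invariant on $V^{m+1}\times S^+$ by setting $v_{m+1}=s=1$.

Under this substitution the $h_I$ become constants or traces $\mathrm{Tr}\big(\bar v_{i_1}(v_{i_2}(\bar v_{i_3}\cdots))\big)$ with increasing indices. Replacing each $\bar v$ by $\mathrm{Tr}(v)-v$ expresses these through the generators of Theorem 4.

For minimality in characteristic 2, restrict to the subalgebra $M_2(k)\subset\mathbb O$, whose automorphisms extend to $\mathbb O$. The generators restrict to $\det v_i$ and $\mathrm{tr}(v_{i_1}\cdots v_{i_l})$. These minimally generate the conjugation invariants of $2\times2$ matrices [DKZ], so none of our generators is redundant. Minimality over $\mathbb Z$ follows. ∎

**Remark.** The stabilizer of $s=1$ is $\mathrm{Spin}_7$, acting on $V$ by its spin representation. Step 3 and Lemma 10 show that, in every characteristic, $k[\mathbb O^m]^{\mathrm{Spin}_7}$ is generated by the $q_i$ and the functions $h_I|_{s=1}$. This extends the $\mathrm{Spin}_7$ theorems of [S, ZS] to characteristic 2.
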